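\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Dqc}{\mathsf{D}_{\mathrm{qc}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
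\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}

\title{Sumihiro's theorem for module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every action of a reductive group in characteristic zero on the
module category of an algebra, or of a connective dg algebra, has an equivariant
perfect generator. Up to derived equivalence, the action therefore comes from an
action on a dg algebra. For algebras with local units, the existence of enough
equivariant compact objects characterizes reductive groups. The theorem fails
for dg algebras with cohomology in degrees zero and one. As an application, we
extend To\"en's local-global principle for compact generation, for locally
connective sheaves of categories, to Artin stacks whose closed points have
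reductive stabilizers.
\end{abstract}
\maketitle

\section*{Introduction}
Fix an algebraically closed field $k$ of characteristic zero. When an algebraic
group acts on the derived category of an algebra, is there a compact generator
to which the action lifts? We begin with a positive answer.

\begin{maintheorem}\label{T:A}
Let $A$ be a connective dg $k$-algebra. Let a reductive group $G$ act on $\D(A)$,
preserving connective modules. Then there is a $G$-equivariant object whose
underlying module is the fiber of an endomorphism of a finite free $A$-module and
has $A$ as a direct summand. In particular, $\D(A)^G$ is compactly generated, and
$\D(A)$ is equivariantly equivalent to $\D(B)$ for a dg algebra $B$ with a
rational action of $G$.
\end{maintheorem}

Sumihiro proved that if a connected linear group acts on a normal variety, then
every line bundle has a linearizable power \cite{Sum}. A normal quasi-projective
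variety thus has an equivariant generator. In Theorem~\ref{T:A} the free module
takes the place of the ample line bundle, and passing to a two-term complex takes
the place of passing to a power. No finiteness or regularity is required of $A$.

If $A$ is an ordinary algebra, then an action as above is a coherent algebraic
family of Morita autoequivalences. It need not come from automorphisms of any
algebra Morita equivalent to $A$, so complexes cannot be avoided
(Example~\ref{E:node}).

An algebra $J$, possibly without unit, has \emph{local units} if for every finite
subset there is an $e\in J$ such that $ex=x=xe$ for all $x$ in the subset. We do
not ask that $e$ be idempotent. For this class of algebras we determine exactly
which groups behave well.

\begin{maintheorem}\label{T:B}
The following conditions on an affine algebraic group $G$ are equivalent.
\begin{enumerate}
\item $G$ is reductive.
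\item For every $k$-algebra $J$ with local units and every action of $G$ on
$\D(J)$ that preserves connective modules, $\D(J)^G$ is compactly generated.
\end{enumerate}
\end{maintheorem}

Connectivity cannot be relaxed by even one degree. For an arbitrary dg algebra
$A$, call a module connective if it is built from $A$ by colimits and extensions.

\begin{maintheorem}\label{T:C}
There are a dg $k$-algebra $A\not\simeq 0$ with cohomology in degrees $0$ and $1$
and an action of $\Gm^2$ on $\D(A)$, preserving connective modules, such that no
non-zero perfect module admits an equivariant structure.
\end{maintheorem}

The positive results rest on one criterion. We say that an object $M$ has
\emph{local units} if every morphism from a compact object to $M$ is fixed by an
endomorphism of $M$ that factors through a compact object.

\begin{maintheorem}\label{T:D}
Let a reductive group $G$ act on a compactly generated category $C$. Let $E$ be an
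equivariant object whose underlying object has local units. Then every morphism
in $C$ from a compact object to $E$ factors through an equivariant morphism
$K\to E$ with $K$ compact.
\end{maintheorem}

To prove this, we average a local unit over $G$. Averaging would destroy
idempotence, but it preserves the property of being a local unit. If $e$ is the
average, then $1-e$ is a Fredholm operator, and $K$ is its fiber.

\subsection*{Sheaves of categories on algebraic stacks}
An action of $G$ is a sheaf of categories on $BG$. Theorem~\ref{T:A} can
therefore be read as a local-global principle, and in this form it extends to
other stacks. We call a sheaf of categories \emph{locally connective} if it is
smooth-locally the derived category of a connective dg algebra, with descent data
that preserve connective modules (Definition~\ref{D:locconn}).

\begin{maintheorem}\label{T:E}
Let $X$ be an algebraic stack of finite type over $k$, with affine diagonal and
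with reductive stabilizers at closed points. If $\cC$ is a locally connective
sheaf of categories on $X$, then $\cC(X)$ is compactly generated. For every closed
subset $Z\subseteq|X|$, the objects supported on $Z$ are generated by compact
objects of $\cC(X)$ supported on $Z$.
\end{maintheorem}

When the stabilizers are finite, no connectivity is needed. This is due to To\"en
for derived schemes \cite{Toe}, to Lurie and Antieau--Gepner in the spectral
setting \cite{Lur,AG}, and to Hall and Rydh for Deligne--Mumford stacks
\cite[Ex.~9.4]{HR}. Theorem~\ref{T:C} shows that connectivity is needed on
$B\Gm^2$. For quasi-coherent and twisted sheaves, Theorem~\ref{T:E} follows from
work of Alper, Hall and Rydh \cite{AHR}, \cite[Ex.~9.3]{HR}. There the local
equivariant generators are vector bundles. For a general sheaf of categories
they have to be constructed, and Theorem~\ref{T:D} does this.

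\subsection*{Related results}
If $A$ is finite-dimensional, then its automorphism group and outer automorphism
group are algebraic, and tori lift from the latter to the former. Rouquier used
this to transport gradings along derived equivalences \cite{Rou}. Exceptional
objects on projective varieties are likewise equivariant for tori \cite{Pol}.
These arguments depend on finite-dimensional spaces of morphisms. We know of no
earlier result for general algebras.

The equivariant categories in our counterexamples are dualizable but not
compactly generated. Such categories go back to Keller \cite{Kel}, and Frolov
has recently found a smooth one \cite{Fro}. Fredholm operators are used to
produce finite objects in the analytic geometry of Clausen and Scholze
\cite{CS}. Lemma~\ref{L:fredholm} is an elementary form of that idea.

\subsection*{Remaining questions}
Two cases are not settled here. The counterexample in Theorem~\ref{T:B} has no
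unit, and we do not know whether a non-reductive group acting on the modules over
a unital algebra always has an equivariant perfect generator. Nor do we know the
answer for smooth and proper dg algebras that are not connective.

\subsection*{Contents of this paper}
After fixing the formalism in \S\ref{S:actions}, we prove Theorem~\ref{T:D} in
\S\ref{S:units} and deduce Theorem~\ref{T:A} in \S\ref{S:proj}. The two
counterexamples occupy \S\S\ref{S:nonred}--\ref{S:chain}. Stacks are treated in
\S\ref{S:stacks}.

\subsection*{Notations and assumptions}
A \emph{category} is a presentable stable $k$-linear $\infty$-category. Functors
are $k$-linear and preserve colimits. We write $\Hom$ for morphisms in the
homotopy category, which is also where equations between morphisms are read.
Gradings are cohomological, so a connective dg algebra has no cohomology in
positive degrees. Modules are right modules. Reductive groups need not be
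connected. For a category $C$ and a commutative $k$-algebra $R$, let $C_R$ be the
category of $R$-modules in $C$, and write $M_R=M\otimes R$.

\section{Sheaves of categories and group actions}\label{S:actions}
We follow \cite{Gai}. A \emph{sheaf of categories} $\cC$ on an algebraic stack $X$
assigns an $R$-linear category $\cC(R)$ to every morphism $\Spec R\to X$,
compatibly with base change. For a stack $Y$ over $X$, the category $\cC(Y)$ is
the limit over the affine schemes mapping to $Y$. These categories satisfy smooth
descent \cite[\S1.5]{Gai}.

If $f\colon Y'\to Y$ is flat and quasi-affine, then $\cC(Y')$ is the category of
modules in $\cC(Y)$ over the derived direct image of $\cO_{Y'}$. Hence $f^*$ has a
right adjoint $f_*$ that is conservative, preserves colimits, and satisfies base
change and the projection formula. In particular, $f^*$ takes compact generators
to compact generators.

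An \emph{action} of an affine algebraic group $G$ on a category $C$ is a sheaf
$\cC$ on $BG$ with fiber $C$ at $\pi\colon\Spec k\to BG$. This is often called a
weak action. Put
\[
C^G=\cC(BG),\qquad U=\pi^*,\qquad \Av=\pi_*.
\]
The forgetful functor $U$ is conservative. Let $R=k[G]$. The universal point of
$G$ acts on $C_R$ by an $R$-linear autoequivalence $\gamma$. Base change and the
projection formula give
\begin{equation}\label{E:av}
U\Av(M)\simeq\gamma(M_R),\qquad \Av U(E)\simeq E\otimes R,
\end{equation}
where in the first formula we forget the $R$-module structure.

If $E\in C^G$ and $M=UE$, then the equivariant structure gives an isomorphism
$\theta\colon\gamma(M_R)\to M_R$. An endomorphism $u$ of $M$ is adjoint to an
equivariant morphism $\tilde u\colon E\to E\otimes R$. By base change, the
$R$-linear extension of $U\tilde u$ is the family of conjugates of $u$:
\begin{equation}\label{E:conj}
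\theta\circ\gamma(u_R)\circ\theta^{-1}\colon M_R\to M_R.
\end{equation}
If $G$ is reductive, then the unit $k\to R$ has an equivariant retraction
$\int\colon R\to k$, the Reynolds operator.

\begin{lemma}\label{L:gen}
Let $G$ act on a category $C$.
\begin{enumerate}
\item If $C^G$ is compactly generated, then $C$ is generated by compact objects of
the form $UK$.
\item Suppose that $G$ is reductive. If $UK$ is compact, then so is $K$. If the
objects $UK_i$ compactly generate $C$, then the objects $K_i\otimes V$, with $V$
irreducible, compactly generate $C^G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim holds because $\pi$ is flat and affine. For the second, every
$N\in C^G$ is naturally a retract of $N\otimes R$. Thus $\RHom(K,N)$ is naturally a
retract of $\RHom(UK,UN)$, which proves the assertion about compactness. If $N$ is
right orthogonal to all $K_i\otimes V$, then
$\RHom(UK_i,UN)=\RHom(K_i,N\otimes R)$ vanishes, because $R$ is a sum of
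irreducible representations. Hence $UN=0$, and so $N=0$.
\end{proof}

\section{Local units}\label{S:units}
In this section $C$ is a compactly generated category. Every object is then a
filtered colimit of compact objects.

\begin{definition}
A morphism has \emph{finite rank} if it factors through a compact object. A
\emph{local unit} for $x\colon Q\to M$ is a finite rank endomorphism $e$ of $M$
such that $ex=x$. The object $M$ \emph{has local units} if every such $x$ with $Q$
compact has a local unit.
\end{definition}

\begin{lemma}\label{L:closure}
Compact objects have local units. Direct sums and retracts of objects with local
units have local units.
\end{lemma}
\begin{proof}
For a compact object, take the identity. A morphism from a compact object to a
direct sum has finitely many non-zero components, and we take the sum of local
units for these. If $ri=1$ and $e$ is a local unit for $ix$, then $rei$ is a local
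unit for $x$.
\end{proof}

\begin{lemma}\label{L:fredholm}
Given $a\colon M\to P$ and $b\colon P\to M$, there is an isomorphism
$\fib(1-ba)\simeq\fib(1-ab)$. In particular, if $e$ is an endomorphism of finite
rank, then $\fib(1-e)$ is compact.
\end{lemma}
\begin{proof}
Row and column operations transform the endomorphism
$\left(\begin{smallmatrix}1&b\\a&1\end{smallmatrix}\right)$ of $M\oplus P$ into
$(1-ba)\oplus 1$, and also into $1\oplus(1-ab)$.
\end{proof}

The conjugates of a finite rank endomorphism can span an infinite-dimensional
space. The next proposition shows that their average nevertheless has finite
rank.

\begin{proposition}\label{P:average}
Let a reductive group $G$ act on $C$. Let $E\in C^G$, and suppose that $M=UE$ has
local units. Then every morphism $x\colon Q\to M$ with $Q$ compact has a local unit
of the form $Ue$, where $e$ is an endomorphism of $E$.
\end{proposition}
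\begin{proof}
Write $M$ as a filtered colimit of compact objects. This shows that every
morphism from a compact object of $C_R$ to $M_R$ factors through $y_R$, for some
$y\colon Q'\to M$ with $Q'$ compact. Choose such a $y$ for the morphism
\[
x'=\gamma^{-1}(\theta^{-1}\circ x_R)\colon\gamma^{-1}(Q_R)\to M_R,
\]
and let $u$ be a local unit for $y$. Then $u_Rx'=x'$. Applying $\gamma$, we find
that the endomorphism $v$ of $M_R$ given by \eqref{E:conj} satisfies $vx_R=x_R$.
Define
\[
e=(1\otimes{\textstyle\int})\circ\tilde u\colon E\to E\otimes R\to E.
\]
Since $U\tilde u\circ x=x\otimes1$ and $\int1=1$, we have $Ue\circ x=x$.

It remains to show that $Ue$ has finite rank. Suppose that $u$ factors through the
compact object $P$. Then $v$ factors through the compact object $\gamma(P_R)$,
hence through $b_R$ for some $b\colon P'\to M$ with $P'$ compact. Thus
$U\tilde u=b_R\circ w$ for some $w\colon M\to P'\otimes R$, and
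\[
Ue=(1\otimes{\textstyle\int})\circ b_R\circ w
  =b\circ(1\otimes{\textstyle\int})\circ w
\]
factors through $P'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:D}]
Given $x\colon Q\to UE$, choose $e$ as in Proposition~\ref{P:average} and put
$K=\fib(1-e)$. Then $x$ lifts to $UK$. By Lemmas~\ref{L:fredholm} and~\ref{L:gen},
both $UK$ and $K$ are compact.
\end{proof}

\begin{corollary}\label{C:criterion}
Let a reductive group $G$ act on $C$. If $C$ is generated by objects of the form
$UE$ that have local units, then $C^G$ is compactly generated.
\end{corollary}
\begin{proof}
Let $C'$ be the quotient of $C$ by the localizing subcategory generated by the
compact objects of the form $UK$. The functor $C\to C'$ takes compact generators
to compact generators. Let $UE$ have local units, and write it as a filtered
colimit of compact objects $Q_i$. By Theorem~\ref{T:D}, every $Q_i\to UE$ becomes
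zero in $C'$. Every morphism in $C'$ from a compact object to $UE$ factors through
some $Q_i$, so $UE$ vanishes in $C'$. Thus $C'=0$, and Lemma~\ref{L:gen} applies.
\end{proof}

\section{Categories with enough projectives}\label{S:proj}
Let $C$ be a compactly generated category with a $t$-structure. We call the
objects of $C^{\leq0}$ \emph{connective}. An object of $C_R$ is connective if its
underlying object is. An action \emph{preserves connective objects} if $\gamma$
does. In that case so does $\gamma^{-1}$, which is the pullback of $\gamma$ along
the inversion of $G$. A connective object $M$ is \emph{projective} if
$\Hom(M,N[1])=0$ for all connective $N$.

\begin{definition}
The category $C$ is of \emph{affine type} if it is generated by projective objects
with local units, and every connective object $N$ receives a morphism with
connective fiber from a projective object with local units.
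\end{definition}

If $A$ is a connective dg algebra, then $\D(A)$ is of affine type: use the free
modules.

\begin{lemma}\label{L:induced}
Let $G$ act on a category $C$ of affine type, preserving connective objects. If
$M$ is projective, then $U\Av(M)$ is projective, has local units, and has $M$ as a
direct summand.
\end{lemma}
\begin{proof}
By adjunction $M_R$ is projective in $C_R$, and hence so is $N=\gamma(M_R)$. Choose
a morphism $M'\to N$ in $C$ with connective fiber, where $M'$ is projective with
local units. The cone of $M'\to M'_R$ is connective, so by the octahedral axiom
the induced morphism $M'_R\to N$ also has connective fiber. It therefore splits.
In $C$, the object $M'_R$ is a direct sum of copies of $M'$. The first two claims
now follow from \eqref{E:av} and Lemma~\ref{L:closure}.

Let $\mathfrak m\subset R$ be the ideal of the identity. The morphism
$N\to N\otimes_Rk\simeq M$ has the connective fiber $N\otimes_R\mathfrak m$, so it
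splits in $C$.
\end{proof}

Together with Corollary~\ref{C:criterion}, this gives the following result.

\begin{theorem}\label{T:affine}
If a reductive group $G$ acts on a category $C$ of affine type, preserving
connective objects, then $C^G$ is compactly generated.\qed
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Put $E=\Av(A)$. By Lemma~\ref{L:induced}, $UE$ is a retract of a free module and
there is a split monomorphism $x\colon A\to UE$. Choose $e$ as in
Proposition~\ref{P:average} and put $K=\fib(1-e)$. Since $x$ factors through $UK$,
the module $A$ is a direct summand of $UK$.

A morphism from a compact module to a retract of a free module factors through a
finite free module. Thus $Ue$ factors through some $A^{\oplus n}$, and $UK$ is the
fiber of an endomorphism of $A^{\oplus n}$ (Lemma~\ref{L:fredholm}).

It follows that $K$ is a global object of the sheaf $\cC$ on $BG$ that is locally
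a compact generator. By Morita theory, $\cC$ is the sheaf of modules over the
algebra $B=\REnd(K)$ in $\Dqc(BG)$. Compact generation of $\D(A)^G$ follows from
Lemma~\ref{L:gen}.
\end{proof}

\begin{example}\label{E:node}
For $t\in k^\times$ let $L_t=\{g\in k[z]: g(1)=t\,g(-1)\}$. Then $A=L_1$ is the ring
of a nodal curve, and the $L_t$ are pairwise non-isomorphic invertible modules
with $L_sL_t=L_{st}$. The same formulas in families define an action of $\Gm$ on
$\D(A)$. If $P$ is an equivariant perfect complex of rank $r$, then taking
determinants shows that $L_t^{\otimes r}$ is trivial for all $t$. Hence $r=0$. In
particular, no non-zero finitely generated projective module is equivariant.
\end{example}

We turn to an algebra $J$ with local units. Let $J^+=k\oplus J$ be obtained by
adjoining a unit. Then $k=J^+/J$ is flat over $J^+$ on both sides. We define
$\D(J)$ to be the kernel of $-\otimes_{J^+}k$ on $\D(J^+)$. It consists of the
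complexes whose cohomology modules $N$ satisfy $NJ=N$. Equivalently, every
cohomology class is fixed by some element of $J$. The standard $t$-structure
restricts to $\D(J)$.

\begin{lemma}\label{L:J}
The category $\D(J)$ is of affine type. Its compact objects are perfect over
$J^+$.
\end{lemma}
\begin{proof}
For $e\in J$, let $K_e$ be the fiber of left multiplication by $1-e$ on $J^+$. It
is perfect and lies in $\D(J)$. If $e$ fixes a non-zero cohomology class of $N$,
then $\RHom(K_e,N)\neq0$. So the $K_e$ compactly generate $\D(J)$, which proves the
second claim.

Put $e_0=0$ and let $e_1\in J$ be arbitrary. Choose $e_{n+1}$ inductively as a
two-sided local unit for $e_1,\dots,e_n$, and let $M=\bigcup_ne_nJ^+$. Every $m\in M$
is a finite sum
\[
m=\sum_{n\geq1}e_{n+1}\cdot(e_n-e_{n-1})m.
\]
Hence $M$ is a projective $J^+$-module, by the dual basis lemma. If an element $z$
of a module is fixed by $e_1$, then it lies in the image of the homomorphism
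$m\mapsto zm$ defined on $M$. So these modules $M$ provide enough projectives.

It remains to find local units for $M$. A morphism $x\colon Q\to M$ from a compact
object factors through a finite free $J^+$-module. It is therefore fixed by left
multiplication by $e_n$ for large $n$. This multiplication is the composite
\[
M\xrightarrow{\;e_n\;}J^+\xrightarrow{\;e_{n+1}\;}M.
\]
The first arrow is killed by $1-e_{n+1}$, so it lifts to the compact object
$K_{e_{n+1}}$.
\end{proof}

\section{Non-reductive groups}\label{S:nonred}
The counterexample combines two facts. Proper supports of perfect complexes over
a free algebra are hypersurfaces, and invariant hypersurfaces for a non-reductive
group need not separate fixed points.

Let $G$ be non-reductive. Then there is a finite-dimensional representation $V$
with a fixed vector $v\neq0$ such that $kv\subset V$ has no invariant complement.
Let $T$ be the tensor algebra of $V^*$. A point $w\in V$ defines a homomorphism
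$T\to k$, whose target we denote by $k_w$. In this section tensor products are
derived.

\begin{lemma}\label{L:purity}
Let $P$ be a perfect complex over $T$ whose isomorphism class is fixed by $G(k)$.
If $P\otimes_Tk_v=0$, then $P\otimes_Tk_0=0$.
\end{lemma}
\begin{proof}
Submodules of free $T$-modules are free \cite{Coh}. Hence $P$ is a finite sum of
shifts of complexes $T^{\oplus a}\to T^{\oplus b}$. Each summand is acyclic at $v$,
so $a=b$. Taking determinants, we see that
\[
\{w\in V: P\otimes_Tk_w\neq0\}
\]
is the zero set of a square-free polynomial $f$ with $f(v)\neq0$. This set is
$G(k)$-stable, so every element of $G(k)$ multiplies $f$ by a scalar. Evaluation
at $v$ shows that the scalar is $1$.

The homogeneous components $f_d$ of $f$ are therefore invariant. If $f_d(v)\neq0$
for some $d>0$, then the differential of $f_d$ at $v$ is an invariant linear form
with value $d\cdot f_d(v)\neq0$ on $v$. This contradicts the choice of $v$. Thus
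$f(0)=f(v)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
That (1) implies (2) is Theorem~\ref{T:affine} together with Lemma~\ref{L:J}.
Suppose that $G$ is not reductive, and take $V$ and $v$ as above. Let $\Lambda$ be
the unital algebra with generators $u_i(\xi)$, for $i\geq1$ and $\xi\in V^*$, that
are linear in $\xi$ and satisfy
\[
u_i(\xi)u_j(\eta)=\xi(v)\,u_j(\eta)=u_j(\eta)u_i(\xi)\qquad(i<j).
\]
The group $G$ acts rationally on $\Lambda$. The augmentation
$\epsilon\colon\Lambda\to k$ with $\epsilon(u_i(\xi))=\xi(v)$ is invariant. Let $J$ be
its kernel, so that $\Lambda=J^+$. Then $G$ acts on $\D(J)$, preserving connective
modules.

Choose $\xi_0$ with $\xi_0(v)=1$. If $x\in J$ involves only generators with $i<n$,
then $u_n(\xi_0)x=0=xu_n(\xi_0)$. Hence the elements $1-u_n(\xi_0)$ are local units
for $J$.

For $n\geq1$ there is an equivariant homomorphism
\[
\rho_n\colon\Lambda\to T,\qquad
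u_i(\xi)\mapsto
\begin{cases}\xi(v)&\text{if }i<n,\\ \xi&\text{if }i=n,\\0&\text{if }i>n.\end{cases}
\]
For $n\geq0$ let $\epsilon_n\colon\Lambda\to k$ send $u_i(\xi)$ to $\xi(v)$ if
$i\leq n$ and to $0$ otherwise. Composing $\rho_n$ with evaluation at $v$ gives
$\epsilon_n$, and composing it with evaluation at $0$ gives $\epsilon_{n-1}$.

Let $P$ be a compact object of $\D(J)$ that admits an equivariant structure. It is
a perfect complex over $\Lambda$ whose base change along $\epsilon$ vanishes. For
large $n$ it is defined over the subalgebra generated by the $u_i(\xi)$ with
$i\leq n$, on which $\epsilon=\epsilon_n$. So its base change along $\epsilon_n$
vanishes. Apply Lemma~\ref{L:purity} successively to the base changes of $P$ along
$\rho_n,\dots,\rho_1$. We find that the base change of $P$ along $\epsilon_0$
vanishes.

Let $N$ be the one-dimensional module defined by $\epsilon_0$. We have shown that
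$\RHom(P,N)=0$ for every such $P$. But $N$ is a non-zero object of $\D(J)$, because
$1-u_1(\xi_0)$ acts on it as the identity. By Lemma~\ref{L:gen}, $\D(J)^G$ is not
compactly generated.
\end{proof}

\section{A chain of projective lines}\label{S:chain}
For Theorem~\ref{T:C} we glue infinitely many copies of $\cK=\Dqc(\PP^1)$. The
gluing is chosen so that a single point on each line generates the entire open
orbit on the preceding line.

Let $H=\Gm$ act on $\PP^1$ in the usual way. Let $Z=\{0,\infty\}$, let
$W=\PP^1\setminus Z$, and fix $p\in W(k)$. We write $\Gamma$ for derived global
sections, and $\cO_W$ for the direct image of the structure sheaf of $W$. Choose a
linearization of $F=\cO\oplus\cO(-3)[1]$, and let
\[
f\colon F\to F'=F(Z)\simeq\cO(2)\oplus\cO(-1)[1]
\]
be the canonical morphism. It is equivariant and restricts to zero on $Z$.

\subsection{Attaching one line}
Let $\cA$ be a compactly generated category with an action of $H$. Let
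$\phi\colon B\to B'$ be an equivariant morphism between compact objects, with cone
$B''$. Let $\cA[\phi]$ be the category of triples
\[
(L,\,a,\,\alpha\colon a\to\Gamma(L)\otimes B''),\qquad L\in\cK,\ a\in\cA.
\]
This is a gluing in the sense of \cite{KL}. The construction commutes with
$C\mapsto C_R$, so $H$ acts on $\cA[\phi]$. The complex of morphisms between two
triples is the fiber of
\begin{equation}\label{E:glue}
\RHom(L,L')\oplus\RHom(a,a')\to\RHom(a,\Gamma(L')\otimes B'').
\end{equation}
It follows that $\cA[\phi]$ is compactly generated and that its compact objects
are the triples with $L$ and $a$ compact. There are equivariant functors
\[
i(a)=(0,a,0),\qquad q(L,a,\alpha)=L,\qquad
\iota(L)=(L,\Gamma(L)\otimes B',\mathrm{can}),
\]
which preserve compact objects, and $q\iota=\mathrm{id}$. The functor $i$ is fully
faithful with image the kernel of $q$. We regard it as an inclusion.

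\begin{lemma}\label{L:glue}
The category $\cA[\phi]$ has the following properties.
\begin{enumerate}
\item The morphism $\phi$ factors, non-equivariantly, through $\iota(\cO_p)$.
\item We have $\RHom(a,\iota L)=\RHom(a,\Gamma(L)\otimes B)$ and
$\RHom(\iota L,a)=\RHom(\Gamma(L)\otimes B',a)$. There is a triangle
\[
\RHom(\Gamma(L)\otimes B',\Gamma(L')\otimes B)\to\RHom(\iota L,\iota L')\to\RHom(L,L').
\]
\item Every functor $\Phi$ on $\cA$ with $\Phi(\phi)=0$ extends to a functor
$\Phi'$ on $\cA[\phi]$ with $\Phi'\iota=0$.
\item An equivariant functor $s\colon\cA\to\cA'$ that preserves compact objects
extends to such a functor $\cA[\phi]\to\cA'[s\phi]$ commuting with $\iota$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (2) follows from \eqref{E:glue}. For $L=\cO_p$, the identities of $B$ and $B'$
correspond under (2) to morphisms $B\to\iota(\cO_p)\to B'$. Their components in
$\cA$ are $\phi$ and the identity, which proves (1). For (3), the vanishing of
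$\Phi(\phi)$ lets us choose a retraction $r\colon\Phi(B'')\to\Phi(B')$. Define
$\Phi'(L,a,\alpha)$ as the fiber of
\[
(1\otimes r)\circ\Phi(\alpha)\colon\Phi(a)\to\Gamma(L)\otimes\Phi(B').
\]
For (4), send $(L,a,\alpha)$ to $(L,sa,s\alpha)$.
\end{proof}

\subsection{The infinite chain}
Put $\cA_0=\cK$ and $\iota_0=\mathrm{id}$. Inductively, let
$\cA_{n+1}=\cA_n[\iota_nf]$, and let $\iota_{n+1}\colon\cK\to\cA_{n+1}$ be the
functor $\iota$. Let $\cA$ be the colimit of the $\cA_n$. It is compactly
generated, and each of its compact objects lies in some $\cA_n$. Set
\[
P_n=\iota_n(\cO_p),\qquad M_n=\iota_n(\cO_W)=U\Av(P_n).
\]
Let $C\subseteq\cA$ be the localizing subcategory generated by the compact objects
$P_n$.

\begin{lemma}\label{L:stable}
The object $M_n$ is a retract of an extension of two direct sums of copies of
$P_{n+1}$. The action of $H$ restricts to $C$.
\end{lemma}
\begin{proof}
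Beilinson's resolution of the diagonal gives a triangle
\[
S\otimes\cO\xrightarrow{\;\alpha\;}\cO_W\xrightarrow{\;\beta\;}S'\otimes\cO(-1)[1],
\]
where $S$ and $S'$ are vector spaces. There are no non-zero morphisms, in either
direction, between $\cO_W$ and a complex pushed forward from $Z$. Hence $\alpha$
extends to $S\otimes\cO(2)$ and $\beta$ lifts to $S'\otimes\cO(-3)[1]$. That is, both
factor through direct sums of copies of $f$. By Lemma~\ref{L:glue}(1),
$\iota_n\alpha$ and $\iota_n\beta$ factor through direct sums $P'$ and $P''$,
respectively, of copies of $P_{n+1}$.

Let $N$ be the fiber of $M_n\to P''$. The morphism $N\to M_n$ is killed by
$\iota_n\beta$. So it factors through $\iota_n\alpha$, and therefore as
$N\to P'\to M_n$. The pushout of $M_n\leftarrow N\to P'$ thus retracts onto $M_n$,
and it is an extension of $P''$ by $P'$.

Conversely, $\cO_p$ is the cone of an endomorphism of $\cO_W$. So $C$ is also
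generated by the equivariant objects $M_n$. For every commutative $k$-algebra $R$,
the full subcategory $C_R\subseteq\cA_R$ is then generated by the $(M_n)_R$, and is
preserved by $H(R)$.
\end{proof}

\begin{lemma}\label{L:nofixed}
Let $h\in H(k)$ have infinite order. If $Q\in C$ is compact and $hQ\simeq Q$, then
$Q=0$.
\end{lemma}
\begin{proof}
The object $Q$ is compact in $\cA$, so it lies in some $\cA_n$. Let
$q\colon\cA_n\to\cK$ be the projection, which is the identity if $n=0$. Let $\Phi$
be $q$ followed by restriction to $Z$. It kills $\iota_nf$ and $P_0,\dots,P_n$. By
repeated use of Lemma~\ref{L:glue}(3), it extends to a functor on $\cA$ that
vanishes on the image of $\iota_m$ for all $m>n$. This extension vanishes on $C$.

Thus $qQ$ is a perfect complex on $\PP^1$ whose support misses $Z$. Its support is
a finite $h$-stable subset of $W$, so it is empty. If $n=0$, we are done. Otherwise
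$Q\in\cA_{n-1}$, and we conclude by induction.
\end{proof}

\begin{lemma}\label{L:degrees}
The complexes $\RHom(P_m,P_n)$ have cohomology only in degrees $0$ and $1$.
\end{lemma}
\begin{proof}
Let $L,L'\in\{\cO_p,F,F'\}$. The complex $\RHom(\cO\oplus\cO(1),L)$ is concentrated
in degree $0$. In particular, $\Gamma(L)$ is a vector space, and $L$ corresponds to
a module over the Kronecker algebra. That algebra is hereditary, so $\RHom(L,L')$
lies in degrees $0$ and $1$. By Lemma~\ref{L:glue}(2) and induction on $\max(m,n)$,
the same holds for $\RHom(\iota_mL,\iota_nL')$.
\end{proof}

\subsection{Passing to a single generator}
We now identify all the lines with one another. This introduces the second copy
of $\Gm$.

\begin{proof}[Proof of Theorem~\ref{T:C}]
Start with $\iota_1\colon\cA_0\to\cA_1$ and apply Lemma~\ref{L:glue}(4) repeatedly.
This gives compatible functors $\cA_n\to\cA_{n+1}$. Their colimit is an equivariant
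endofunctor $s$ of $\cA$ that preserves compact objects and satisfies
$s\iota_n=\iota_{n+1}$. It restricts to $C$. Put
\[
C_\infty=\varinjlim\,(C\xrightarrow{\;s\;}C\xrightarrow{\;s\;}\cdots).
\]
Then $H$ acts on $C_\infty$, and $s$ becomes an equivariant autoequivalence. The
compact objects of $C_\infty$, and the morphisms between them, are the filtered
colimits of those of $C$.

Let $P$ be the image of $P_0$. It is non-zero because all the $P_n$ are, and the
objects $s^mP$, $m\in\Z$, generate $C_\infty$. An isomorphism $hQ\simeq Q$ between
compact objects of $C_\infty$ exists already at a finite stage. So
Lemma~\ref{L:nofixed} remains true in $C_\infty$.

The autoequivalence $s$ makes $C_\infty$ a module over the category
$\Dqc(B\Gm)$ of graded complexes, compatibly with $H$. Form the orbit category
\[
C'=C_\infty\otimes_{\Dqc(B\Gm)}\D(k).
\]
It has an action of $G=H\times\Gm$. Since $B\Gm$ is $1$-affine
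\cite[Thm.~2.2.2]{Gai}, there is an $H$-equivariant equivalence
$(C')^{\Gm}\simeq C_\infty$. The image $\bar P$ of $P$ compactly generates $C'$. Hence
$C'\simeq\D(A)$, where
\[
A=\REnd(\bar P)=\bigoplus_{m\in\Z}\RHom(P,s^mP).
\]
This is non-zero, and it lies in degrees $0$ and $1$ by Lemma~\ref{L:degrees}.

The object underlying $\gamma(\bar P\otimes k[G])$ is a direct sum of copies of the
image of $M_0$. It is connective by Lemma~\ref{L:stable}. Since
$\bar P\otimes k[G]$ generates the connective objects of $C'_{k[G]}$ under colimits
and extensions, the action preserves connective modules.

Finally, a $G$-equivariant perfect $A$-module defines an $H$-equivariant object of
$C_\infty$. This object is compact by Lemma~\ref{L:gen}(2) and is fixed by $h$, so
it is zero.
\end{proof}

\section{Sheaves of categories on algebraic stacks}\label{S:stacks}
Let $X$ be an algebraic stack of finite type over $k$ with affine diagonal.

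\begin{definition}\label{D:locconn}
A sheaf of categories $\cC$ on $X$ is \emph{locally connective} if there are a
smooth surjection $\Spec R\to X$, a connective dg $R$-algebra $A$, and an
$R$-linear equivalence $\cC(R)\simeq\D(A)$, such that the descent equivalence over
$\Spec R\times_X\Spec R$ preserves connective modules.
\end{definition}

If $\Spec S\to X$ is smooth, then $\cC(S)$ inherits a $t$-structure by descent. It
need not have a compact projective generator, as one sees by twisting with a
non-torsion Brauer class. We will instead glue projective generators of infinite
rank. The first step below is the Mittag-Leffler argument of Raynaud and Gruson
\cite{RG}.

\begin{proposition}\label{P:chart}
Let $\cC$ be locally connective and let $\Spec S\to X$ be smooth. Then $\cC(S)$ is
of affine type.
\end{proposition}
\begin{proof}
There is a faithfully flat \'etale $S$-algebra $S'$ with a $t$-exact equivalence
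$\cC(S')\simeq\D(A')$, where $A'$ is connective. Compact generation is
\'etale-local on affine schemes \cite[Thm.~6.1]{Lur}, \cite{Toe}, so $\cC(S)$ is
compactly generated. In this proof the subscript $S'$ denotes base change from
$S$. For compact $Q$ we have
\begin{equation}\label{E:flat}
\Hom(Q,N)\otimes_SS'=\Hom(Q_{S'},N_{S'}).
\end{equation}
Call $M\in\cC(S)$ \emph{locally free} if $M_{S'}\simeq(A')^{\oplus\N}$ for some choice
of $S'$ and $A'$ as above. Steps 1 and 2 show that the existence of such an $M$
implies the proposition.

\emph{Step 1: a locally free $M$ is projective and has local units.}
By descent, $\RHom(M,-)$ is a countable limit of functors that preserve
$\aleph_1$-filtered colimits. So $M$ is $\aleph_1$-compact, and it is the colimit of
a sequence of compact objects $Q_n$. We claim that for every $n$ there is an
$m\geq n$ such that $Q_n\to Q_m$ factors through $Q_n\to Q_l$ for all $l\geq m$.

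By \eqref{E:flat} and faithful flatness, this can be checked over $S'$, where $M$
has local units. A local unit for $Q_n\to M$ factors as $M\to Q_m\to M$ for some
$m$. After increasing $m$, the composite $Q_n\to M\to Q_m$ equals the transition
morphism. This proves the claim.

The tower $\Hom(Q_n,N)$ is therefore Mittag-Leffler for every $N$. By the Milnor
sequence, a morphism out of $M$ is zero if it vanishes on every $Q_n$. Applying
this to the boundary morphism of the telescope, we see that $M$ is a retract of
$\bigoplus Q_n$. So $M$ has local units. If $N$ is connective, then every morphism
$M\to N[1]$ vanishes over $S'$. By \eqref{E:flat} it vanishes on every $Q_n$, and
hence it is zero.

\emph{Step 2: if $H^0(N)\neq0$, then $\Hom(M,N)\neq0$.}
Let $x\colon A'\to M_{S'}$ be the first summand. There is a morphism
$\psi\colon M_{S'}\to N_{S'}$ with $\psi x\neq0$. The morphism $x$ factors through
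some $(Q_n)_{S'}$. Choose a local unit $M\xrightarrow{a}Q\xrightarrow{b}M$ for
$Q_n\to M$, with $Q$ compact. Then $\psi b_{S'}a_{S'}\neq0$. By \eqref{E:flat},
$\psi b_{S'}$ is an $S'$-linear combination of morphisms $c\colon Q\to N$. One of
these satisfies $ca\neq0$, as required.

In particular, $M$ generates $\cC(S)$. If $N$ is connective, then the sum of all
morphisms $M\to N$ has a connective cone $N'$ with $\Hom(M,N')=0$. Hence
$H^0(N')=0$, and the fiber is connective.

\emph{Step 3: if $M$ and $M'$ are locally free, then
$M^{\oplus\N}\simeq(M')^{\oplus\N}$.}
By Steps 1 and 2, each is a retract of a direct sum of copies of the other. By
$\aleph_1$-compactness a countable sum suffices. Now apply the Eilenberg swindle.

\emph{Step 4: a locally free object exists.}
The preceding steps apply to every \'etale $S$-algebra. Call such an algebra
\emph{good} if it carries a locally free object. Step 3 has two consequences.
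First, direct images along finite \'etale surjections preserve local freeness.
Second, let $S\to S_1$ be \'etale and an isomorphism modulo $f\in S$. If $S_1$ and
$S_f$ are good, then so is $S$: countable sums of the two given objects are
isomorphic over $(S_1)_f$, and we glue them.

Following Quillen's patching argument, let $I$ be the set of $f\in S$ such that
$S_f$ is good. By the second consequence, $I$ is a radical ideal. Suppose that
$\mathfrak p$ is a minimal prime over $I$. Over the henselization at $\mathfrak p$,
the cover $S'$ is refined by a finite \'etale cover. So $\mathfrak p$ has a good
\'etale neighborhood with trivial residue field extension.

After inverting an element of $S$ outside $\mathfrak p$, we may assume that
$I=\mathfrak p$ and that this neighborhood is standard \'etale, of the form
$(S[t]/(f+th))_g$. Here the marked point is $t=0$, so $f\in\mathfrak p$, and we may
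assume that $h(0)$ and $g(0)$ are units. After also inverting $h$, the neighborhood
is an isomorphism modulo $f$. Since $f\in I$, the localized ring $S$ is good. This
contradicts $I\subseteq\mathfrak p$. Hence $I=S$.
\end{proof}

To pass from charts to $X$ we use the \'etale case of the descent theorem of Hall
and Rydh, which combines \'etale d\'evissage with Thomason's localization theorem.

\begin{theorem}[{\cite[Thm.~6.9]{HR}}]\label{T:HR}
Let $\cT$ be a presheaf of triangulated categories with coproducts on the category
of representable, separated, \'etale $X$-stacks of finite presentation. Assume the
following.
\begin{enumerate}
\item Pullbacks have right adjoints that preserve coproducts and satisfy base
change.
\item Pullback to an \'etale neighborhood of a closed subset is an equivalence on
the objects supported on that subset.
\item If $f$ is finite and surjective, then $f_*$ has a conservative right adjoint
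that preserves coproducts and commutes with restriction to open substacks.
\end{enumerate}
Let $Y\to X$ be a surjection in this category. Suppose that for every $Y'\to Y$ in
the category and every closed $Z\subseteq|Y'|$, the objects supported on $Z$ are
generated by a set of compact objects of $\cT(Y')$. Then the same holds with $X$ in
place of $Y$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:E}]
Let $\cT(Y)$ be the homotopy category of $\cC(Y)$. The morphisms in
Theorem~\ref{T:HR} are quasi-affine, so (1) holds by \S\ref{S:actions}. Conditions
(2) and (3) can be checked after base change to affine schemes $\Spec S\to X$. There
they follow from the corresponding statements for $\Dqc$ by tensoring with $\cC(S)$
over $\D(S)$, as in \cite[Ex.~9.4]{HR}. The right adjoint in (3) is $f^*$.

By \cite[Thm.~1.1]{AHR}, every closed point of $X$ lies in the image of an affine
\'etale morphism $[\Spec S/G]\to X$, where $G$ is its stabilizer. Finitely many of
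these morphisms cover $X$. It is thus enough to verify the last hypothesis of
Theorem~\ref{T:HR} for $Y=[\Spec S/G]$ with $G$ reductive.

The group $G$ acts on $\cC(S)$, and $\cC(Y)=\cC(S)^G$. The action preserves
connective objects, since the $t$-structures are compatible with smooth pullback
and affine direct image. By Proposition~\ref{P:chart} and Theorem~\ref{T:affine},
$\cC(Y)$ is compactly generated. For $Y'\to Y$ as in Theorem~\ref{T:HR}, the
pullbacks $K_i$ of its compact generators compactly generate $\cC(Y')$.

The stack $Y'$ is quasi-affine over $BG$. So a closed subset $Z$ is the zero locus
of a section of a vector bundle. Let $\kappa$ be the Koszul complex of this section.
The objects $K_i\otimes\kappa$ are compact and supported on $Z$. If $N$ is right
orthogonal to all of them, then $\kappa^\vee\otimes N=0$. On an affine chart,
$\kappa^\vee$ generates the quasi-coherent complexes supported on $Z$. Thus $N$ has
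zero tensor product with the local cohomology complex of $\cO$ along $Z$. If $N$ is
supported on $Z$, then this tensor product is $N$, and so $N=0$.
Theorem~\ref{T:HR} now gives both assertions.
\end{proof}

\begin{thebibliography}{AHR20}
\bibitem[AHR20]{AHR} J. Alper, J. Hall and D. Rydh, \emph{A Luna \'etale slice
theorem for algebraic stacks}, Ann. of Math. (2) \textbf{191} (2020), 675--738.
\bibitem[AG14]{AG} B. Antieau and D. Gepner, \emph{Brauer groups and \'etale
cohomology in derived algebraic geometry}, Geom. Topol. \textbf{18} (2014),
1149--1244.
\bibitem[CS22]{CS} D. Clausen and P. Scholze, \emph{Condensed mathematics and
complex geometry}, lecture notes, 2022.
\bibitem[Coh06]{Coh} P. M. Cohn, \emph{Free ideal rings and localization in general
rings}, Cambridge University Press, 2006.
\bibitem[Fro26]{Fro} A. Frolov, \emph{A smooth non-compactly generated category},
arXiv:2610.14874.
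\bibitem[Gai15]{Gai} D. Gaitsgory, \emph{Sheaves of categories and the notion of
1-affineness}, Contemp. Math. \textbf{643} (2015), 127--225.
\bibitem[HR17]{HR} J. Hall and D. Rydh, \emph{Perfect complexes on algebraic
stacks}, Compos. Math. \textbf{153} (2017), 2318--2367.
\bibitem[Kel94]{Kel} B. Keller, \emph{A remark on the generalized smashing
conjecture}, Manuscripta Math. \textbf{84} (1994), 193--198.
\bibitem[KL15]{KL} A. Kuznetsov and V. Lunts, \emph{Categorical resolutions of
irrational singularities}, Int. Math. Res. Not. (2015), 4536--4625.
\bibitem[Lur11]{Lur} J. Lurie, \emph{Derived algebraic geometry XI: descent
theorems}, 2011.
\bibitem[Pol11]{Pol} A. Polishchuk, \emph{$K$-theoretic exceptional collections at
roots of unity}, J. K-Theory \textbf{7} (2011), 169--201.
\bibitem[RG71]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de
projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.
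\bibitem[Rou11]{Rou} R. Rouquier, \emph{Automorphismes, graduations et cat\'egories
triangul\'ees}, J. Inst. Math. Jussieu \textbf{10} (2011), 713--751.
\bibitem[Sum74]{Sum} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto
Univ. \textbf{14} (1974), 1--28; \emph{II}, ibid. \textbf{15} (1975), 573--605.
\bibitem[To\"e12]{Toe} B. To\"en, \emph{Derived Azumaya algebras and generators for
twisted derived categories}, Invent. Math. \textbf{189} (2012), 581--652.
\end{thebibliography}
\end{document}
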